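\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\ISL}{\mathit{ISL}}
\newcommand{\Lp}{\Lambda_{\mathit{prim}}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Elliptic gamma functions, periodic primitives and the gamma gerbe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
Ruijsenaars' elliptic gamma function \cite{R} solves the difference equation
\begin{gather*}
\Gamma(z+\sigma,\tau,\sigma)=\theta_0(z,\tau)\,\Gamma(z,\tau,\sigma),\\
\theta_0(z,\tau)=\prod_{n\geq0}\bigl(1-\ee(z+n\tau)\bigr)\bigl(1-\ee((n+1)\tau-z)\bigr),
\qquad \ee(z)=e^{2\pi iz}.
\end{gather*}
Felder and Varchenko \cite{FV} found that it transforms under
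$\ISL_3(\Z)=\SL_3(\Z)\ltimes\Z^3$ by three-term relations. Felder, Henriques, Rossi and Zhu
\cite{F,FHRZ} placed it in a family $\Gamma_{a,b}$. Their main result, Theorem~1 of \cite{F},
says that this family and certain products $\Delta_a$ of theta functions form a meromorphic
section of an equivariant holomorphic gerbe, the \emph{gamma gerbe}, whose cocycle consists of
exponentials of rational functions.

The existing route to this result has three stages. One starts from the modular transformation
of $\theta_0$, which comes from those of the Jacobi theta and Dedekind eta functions. From it
one deduces the three-term relation for $\Gamma$ by a periodicity argument \cite{FV}. One then
passes from these two formulas to the identities for the whole family \cite{FHRZ}. The
three-term relation can also be reached through contour integrals \cite{N}, Barnes' multiple
gamma functions \cite{FR} or Mellin transforms \cite{LL}. Morain's extension to higher rank
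\cite{M} builds on the formula of \cite{N}.

This note derives all the identities from a single principle, Theorem~\ref{t-cancel}, and uses
no modular transformation law. The idea is as follows. Each function in the theorem is a product of
periodic factors, and we integrate the logarithm of each factor $k$ times in a way that keeps
its period. When zeros and poles cancel, the sum of these primitives is piecewise polynomial,
with jumps of the form $(w-\delta)^k/k!$. Being a sum of periodic functions, it is also killed
by a product of difference operators. These two facts force the answer to be an integer
combination of Bernoulli polynomials. The only special-function identity needed is the partial
fraction expansion of the cotangent.

Several ingredients are borrowed. The functions, and the description of their divisors by
half-spaces, are those of \cite{FHRZ}. Differentiating a logarithm until it becomes an
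absolutely convergent lattice sum is Eisenstein's method \cite{W}. Difference operators are the
classical test for a sum of periodic functions, and our use of them is akin to the Raabe
formulas of \cite{FR}. The role of multiple Bernoulli polynomials was recognized by Narukawa
\cite{N}, and the first primitive, a dilogarithm, occurs in connection with $\Gamma$ in
\cite{FV,PZ}.

\medskip

We begin with the definitions and the statement. Let $\Lambda=\Z^3$, with dual lattice
$\Lambda^\vee$ and set of primitive vectors $\Lp$. For $a\in\Lp$, a basis $\alpha,\beta$ of the
plane $H(a)=\{\delta\mid\delta(a)=0\}$ is \emph{oriented} if $\det(\alpha,\beta,\delta)>0$
whenever $\delta(a)>0$. For such a basis put
\[
U_a^+=\{x\in\C^3\mid \im(\alpha(x)\overline{\beta(x)})>0\}
=\{x\in\C^3\mid\det(\im x,\re x,a)>0\}.
\]
The second description follows by pairing $\alpha,\beta,\delta$ with $\im x,\re x,a$ and taking
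the determinant. It shows that the $U_a^+$ cover $\C^3-\C\cdot\R^3$, that $gU_a^+=U^+_{ga}$ for
$g\in\SL_3(\Z)$, and that $U_a^+\cap U_{-a}^+=\emptyset$. It also shows that non-empty finite
intersections of these sets are connected. Indeed, they are preimages of convex sets under
$x\mapsto\det(\im x,\re x,\cdot)$, which is a bundle over the non-zero real linear forms with
connected fibre $\SL_2(\R)$.

The group $G=\ISL_3(\Z)$ consists of pairs $\hat g=(g,\mu)\in\SL_3(\Z)\times\Lambda^\vee$. It
acts on points $y=(w,x)\in\C\times\C^3$ by
\[
\hat g\,y=(w-\mu(x),gx),\qquad \hat g^{-1}y=(w+\mu(g^{-1}x),g^{-1}x).
\]
The sets $V_a=(\C\times U_a^+)/\C^\times$ form an equivariant covering $\mathcal V$ of
$X=(\C\times(\C^3-\C\cdot\R^3))/\C^\times$.

For linearly independent $a,b\in\Lp$, let $\gamma_{a,b}\in\Lambda^\vee$ be the primitive vector
which is a positive multiple of $\det(a,b,\cdot)$, and let
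$C(a,b)=\{\delta\in\Lambda^\vee\mid\delta(a)>0\geq\delta(b)\}$. With the notation
\begin{equation}\label{e-E}
E_{S,\gamma}(w,x)=\prod_{\delta\in S/\Z\gamma}
\left(1-\ee\Bigl(\frac{w-\delta(x)}{\gamma(x)}\Bigr)\right),
\end{equation}
the gamma functions on $\C\times(U_a^+\cap U_b^+)$ are
\[
\Gamma_{a,b}=E_{C(a,b),\gamma_{a,b}}\big/E_{C(b,a),\gamma_{b,a}},\qquad \Gamma_{a,a}=1.
\]
Convergence is checked below. For the standard basis vectors,
$\Gamma_{e_1,e_2}(z,(\tau,\sigma,1))$ is $\Gamma(z,\tau,\sigma)$ in the range
$\im\tau<0<\im\sigma$. Next fix a \emph{framing}: for each $a\in\Lp$, an oriented $\Z$-basis
$\alpha_1,\alpha_2,\alpha_3$ of $\Lambda^\vee$ with $\alpha_1(a)=1$ and
$\alpha_2(a)=\alpha_3(a)=0$. On $\C\times U_a^+$ put
\[
\Delta_a(\hat g;w,x)=\prod_{j=0}^{\mu(g^{-1}a)-1}
\theta_0\left(\frac{w+j\alpha_1(x)}{\alpha_3(x)},\frac{\alpha_2(x)}{\alpha_3(x)}\right),
\]
where $\prod_{j=0}^{n-1}$ means the inverse of $\prod_{j=n}^{-1}$ if $n<0$. All these functions
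are homogeneous of degree zero, so they descend to open subsets of $X$.

\begin{thm}[Felder, Henriques, Rossi, Zhu]\label{t-main}
Let $a,b,c\in\Lp$ and $\hat g,\hat h\in G$. There are $P_{a,b,c}$, $P_{a,b}(\hat g;\cdot)$ and
$P_a(\hat g,\hat h;\cdot)$ in $\Q(x)[w]$, of degrees at most $3$, $2$ and $2$ in $w$, such that
on the common domains of the functions involved
\begin{gather}
\Gamma_{a,b}\Gamma_{b,a}=1,\qquad
\Gamma_{a,b}\Gamma_{b,c}\Gamma_{c,a}=e^{-\pi iP_{a,b,c}/3},\label{e-GG}\\
\frac{\Gamma_{g^{-1}a,g^{-1}b}(\hat g^{-1}y)}{\Gamma_{a,b}(y)}
=e^{\pi iP_{a,b}(\hat g;y)}\frac{\Delta_a(\hat g;y)}{\Delta_b(\hat g;y)},\label{e-GD}\\
\Delta_a(\hat g\hat h;y)=e^{2\pi iP_a(\hat g,\hat h;y)}
\Delta_a(\hat g;y)\,\Delta_{g^{-1}a}(\hat h;\hat g^{-1}y).\label{e-DD}
\end{gather}
The triple
\[
\phi=\bigl(e^{-\frac{2\pi i}{3!}P_{a,b,c}},\ e^{-\frac{2\pi i}{2!}P_{a,b}},\
e^{-2\pi iP_a}\bigr)
\]
is an equivariant \v Cech cocycle in $C^2_G(\mathcal V,\mathcal O^\times)$. Its image in
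$C^2_G(\mathcal V,\mathcal M^\times)$ is the coboundary of
$(\Gamma_{a,b},\Delta_a)\in C^1_G(\mathcal V,\mathcal M^\times)$.
\end{thm}

Here $\mathcal O^\times$ and $\mathcal M^\times$ are the sheaves of invertible holomorphic and
meromorphic functions. The complex $C_G(\mathcal V,\cdot)$ is the total complex of
$C^p(G,\check C^q(\mathcal V,\cdot))$. In additive notation its differential is
$D=(-1)^p(\check d-d_G)$, where $\check d$ and $d_G$ are the \v Cech and group differentials.
The explicit formula for $P_{a,b,c}$ is proved in Theorem~\ref{t-explicit}.

\medskip

We now formulate the principle behind these identities. Let $U\subset\C^3$ be non-empty, open
and connected. A \emph{prism} over $U$ with \emph{direction} $\gamma\in\Lambda^\vee$ is a set
$S\subset\Lambda^\vee$ such that $S+\gamma=S$ and $S$ lies in a translate of a cone
\[
\R_{\geq0}\,\xi+\R_{\geq0}\,\xi'+\R\gamma,\qquad
\im(\gamma(x)\overline{\xi(x)})>0,\quad \im(\gamma(x)\overline{\xi'(x)})>0
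\quad\text{on }U.
\]
Here $\xi,\xi'\in\Lambda^\vee$ may coincide. For $v=s\xi+s'\xi'+t\gamma$ in this cone,
$-\im(v(x)/\gamma(x))$ is at least a positive multiple of $s+s'$. In particular $v(x)=0$ only
if $s=s'=t=0$. By homogeneity there are $\kappa,K>0$, locally uniform in $x$, such that
\begin{equation}\label{e-est}
-\im\frac{\delta(x)}{\gamma(x)}\geq\kappa\operatorname{dist}(\delta,\R\gamma)-K,
\qquad |\delta(x)|\geq\kappa\|\delta\|-K\qquad(\delta\in S).
\end{equation}
By the first inequality, \eqref{e-E} converges to a holomorphic function on $\C\times U$.

A \emph{prism product} is a finite product $\Phi=\prod_jE_{S_j,\gamma_j}^{\epsilon_j}$, where
$S_j$ is a prism with direction $\gamma_j$ and $\epsilon_j=\pm1$. Its \emph{multiplicity} is the
function $\sum_j\epsilon_j1_{S_j}$ on $\Lambda^\vee$, which records the order of $\Phi$ along
the hyperplanes $w=\delta(x)$. The multiple Bernoulli polynomials are defined by
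\begin{equation}\label{e-B}
e^{wt}\prod_{r=1}^k\frac{t}{e^{\omega_rt}-1}
=\sum_{n\geq0}B_{k,n}(w,\omega_1,\dots,\omega_k)\frac{t^n}{n!}.
\end{equation}
They lie in $\Q[w,\omega_1^{\pm1},\dots,\omega_k^{\pm1}]$, and $B_{k,k}$ is homogeneous of
degree zero.

\begin{thm}\label{t-cancel}
Let $\Phi$ be a prism product over $U$ of multiplicity zero, and let $\eta_1,\dots,\eta_k$ be
its directions, listed up to sign. Then $\Phi=\ee(P)$ on $\C\times U$, where
\begin{equation}\label{e-P}
P(w,x)=\frac1{k!}\sum_{\delta\in\Lambda^\vee}m_\delta\,
B_{k,k}\bigl(w+\delta(x),\eta_1(x),\dots,\eta_k(x)\bigr)
\end{equation}
for integers $m_\delta$, almost all zero. The degree of $P$ in $w$ is at most $3$. It is at
most $2$ if the prisms lie in a finite union of affine planes.
\end{thm}

\begin{proof}
Until the last step we fix $x\in U$, and in formulas involving $w$ we write
$\delta,\gamma_j,\eta_r$ for the numbers $\delta(x),\gamma_j(x),\eta_r(x)$.

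\emph{Periodic primitives.} On the upper half-plane put
\[
\ell(z)=-\sum_{n\geq1}\frac{\ee(nz)}{(2\pi in)^{k+1}},
\qquad\text{so that}\qquad \ell^{(k)}(z)=\frac1{2\pi i}\log(1-\ee(z)).
\]
The plane slit along the rays $n-i\R_{\geq0}$, $n\in\Z$, is simply connected and contains no
zero of $1-\ee(z)$. So $\ell$ extends holomorphically to it, and the extension still has period
$1$. The function
\[
\ell(z)-\frac{(z-n)^k}{k!}\,\frac{\log(z-n)}{2\pi i}
\]
extends holomorphically to the whole strip $|\re z-n|<1$. Indeed, its $k$-th derivative is a
constant plus $(2\pi i)^{-1}$ times a logarithm of $(1-\ee(z))/(z-n)$, and this quotient is
holomorphic without zeros in the strip. Hence $\ell$ jumps by $-(z-n)^k/k!$ when $z$ crosses
the slit counterclockwise about $n$. By a jump we mean the new function minus the analytic
continuation of the old one.

Now put
\[
F_j(w)=\gamma_j^k\sum_{\delta\in S_j/\Z\gamma_j}\ell\Bigl(\frac{w-\delta}{\gamma_j}\Bigr),
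\qquad F=\sum_j\epsilon_jF_j.
\]
By the first inequality in \eqref{e-est}, on any bounded set of $w$ all but finitely many terms
have their argument in the upper half-plane, and they decay exponentially. Thus the rays
$\delta-i\gamma_j\R_{\geq0}$, $\delta\in S_j$, form a locally finite family, and $F_j$ is
holomorphic off these rays. It has period $\gamma_j$, and $\ee(F_j^{(k)})=E_{S_j,\gamma_j}$.
Moreover
\begin{equation}\label{e-jump}
F_j\text{ jumps by }-\frac{(w-\delta)^k}{k!}
\text{ counterclockwise across the ray from }\delta\in S_j.
\end{equation}
Where rays overlap, the jumps add. We call the components of the complement of all the rays,
for all $j$, \emph{chambers}.

\emph{$F$ is piecewise polynomial.} The derivative of $\log(1-\ee(z))$ is $\pi i+\pi\cot\pi z$.
The partial fraction expansion of the cotangent therefore gives
\[
2\pi i\,F_j^{(k+4)}(w)=-6\sum_{\delta\in S_j}\frac1{(w-\delta)^4}.
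\]
The sum converges absolutely by the second inequality in \eqref{e-est}. As
$\sum_j\epsilon_j1_{S_j}=0$, we get $F^{(k+4)}=0$. If the prisms lie in finitely many planes,
the sums of $(w-\delta)^{-3}$ already converge absolutely, and $F^{(k+3)}=0$.

So $F$ is a polynomial on each chamber. Let $Q$ be one of these polynomials. Then
$\Phi=\ee(Q^{(k)})$ on one chamber, hence for all $w$, and $Q^{(k)}$ obeys the stated degree
bound. Let $J\subset\C[w]$ be the additive group generated by the polynomials
$(w+\delta)^k/k!$, $\delta\in\Lambda^\vee$. Any two chambers are joined by a path that crosses
the rays transversally, finitely often and away from their endpoints. By \eqref{e-jump}, on
every chamber $Q-F$ is given by an element of $J$.

\emph{The difference equation.} Let $T_\eta f(w)=f(w+\eta)$ and
$\nabla=\prod_{r=1}^k(T_{\eta_r}-1)$. Each $F_j$ is killed by one of the commuting factors of
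$\nabla$. Choose a small disc whose $2^k$ translates occurring in $\nabla$ avoid all the rays.
On this disc $\nabla F=0$, so $\nabla Q=\nabla(Q-F)$. Since $J$ is stable under each
$T_{\eta_r}$, the polynomial $\nabla Q$ lies in $J$:
\begin{equation}\label{e-diff}
\nabla Q=\sum_\delta m_\delta\frac{(w+\delta)^k}{k!},\qquad m_\delta\in\Z.
\end{equation}
On polynomials $T_\eta=e^{\eta\partial}$, with $\partial=d/dw$. Apply the power series
$\prod_r\partial/(e^{\eta_r\partial}-1)$ to \eqref{e-diff}. The left side becomes $Q^{(k)}$,
and by \eqref{e-B} the right side becomes \eqref{e-P}.

\emph{Independence of $x$.} So far $m=(m_\delta)$ may depend on $x$. For each of the countably
many possible $m$, define $P$ by \eqref{e-P} and consider the equation
\[
\prod_{\epsilon_j=1}E_{S_j,\gamma_j}=\ee(P)\prod_{\epsilon_j=-1}E_{S_j,\gamma_j}
\]
between holomorphic functions on $\C\times U$. The set of $x$ for which it holds for all $w$ is
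closed in $U$, and these sets cover $U$. By Baire's theorem one of them has an interior point.
For that $m$ the equation holds on all of $\C\times U$, which is connected. At each $x$ this
$P$ differs from $Q^{(k)}$ by a constant, so the degree bound persists.
\end{proof}

The main theorem now reduces to a computation with indicator functions of half-spaces.

\begin{proof}[Proof of Theorem~\ref{t-main}]
Let $\chi_a$ be the indicator function of $\{\delta\in\Lambda^\vee\mid\delta(a)>0\}$. The group
$G$ permutes the hyperplanes $w=\delta(x)$. It thereby acts on $\Lambda^\vee$ by
$\hat g\delta=(\delta-\mu)\circ g^{-1}$, and on functions by
$(\hat gf)(\delta)=f(\delta\circ g+\mu)$. From \eqref{e-E} we have
\[
E_{S,\gamma}(\hat g^{-1}y)=E_{\hat gS,\,\gamma\circ g^{-1}}(y).
\]
So if $\Phi$ is a prism product over $U$ of multiplicity $f$, then $\Phi(\hat g^{-1}y)$ is a
prism product over $gU$ of multiplicity $\hat gf$.

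For independent $a,b$ put $\gamma=\gamma_{a,b}$, and choose $\xi,\xi'\in\Lambda^\vee$ with
$\xi(b)=\xi'(a)=0$ and $\xi(a)>0>\xi'(b)$. Then
\begin{equation}\label{e-cone}
C(a,b)\subset\R_{>0}\,\xi+\R_{\geq0}\,\xi'+\R\gamma.
\end{equation}
If $\gamma(v)>0$, then $\det(a,b,v)>0$, and the pairing of $\xi,-\xi',\gamma$ with $a,b,v$ is
triangular with positive diagonal. Hence $\det(\xi,-\xi',\gamma)>0$, so $(\gamma,\xi)$ and
$(\gamma,\xi')$ are oriented bases of $H(b)$ and $H(a)$. This says that $C(a,b)$ is a prism over
$U_a^+\cap U_b^+$ with direction $\gamma$. Therefore
\[
\Gamma_{a,b}\text{ is a prism product of multiplicity }
1_{C(a,b)}-1_{C(b,a)}=\chi_a-\chi_b.
\]
The $j$-th theta function in $\Delta_a$ equals $E_{S,\alpha_3}E_{S',-\alpha_3}$, where
\[
S=-j\alpha_1+\Z_{\leq0}\,\alpha_2+\Z\alpha_3,\qquad
S'=-j\alpha_1+\Z_{>0}\,\alpha_2+\Z\alpha_3.
\]
These are prisms over $U_a^+$, with $\xi=\xi'=-\alpha_2$ and $\xi=\xi'=\alpha_2$ respectively.
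They partition the lattice plane $\delta(a)=-j$. Since $\hat g\chi_{g^{-1}a}$ is the indicator
function of $\delta(a)>-\mu(g^{-1}a)$, we find, for either sign of $\mu(g^{-1}a)$, that
\[
\Delta_a(\hat g;\cdot)\text{ is a prism product of multiplicity }
\hat g\chi_{g^{-1}a}-\chi_a.
\]

The relation $\Gamma_{a,b}\Gamma_{b,a}=1$ holds by definition. In the other three identities
the multiplicities of the two sides agree:
\begin{gather*}
(\chi_a-\chi_b)+(\chi_b-\chi_c)+(\chi_c-\chi_a)=0,\\
\hat g(\chi_{g^{-1}a}-\chi_{g^{-1}b})-(\chi_a-\chi_b)
=(\hat g\chi_{g^{-1}a}-\chi_a)-(\hat g\chi_{g^{-1}b}-\chi_b),\\
\hat g\hat h\chi_{(gh)^{-1}a}-\chi_a
=(\hat g\chi_{g^{-1}a}-\chi_a)+\hat g(\hat h\chi_{h^{-1}g^{-1}a}-\chi_{g^{-1}a}).
\end{gather*}
Their domains are empty or connected. Theorem~\ref{t-cancel} thus gives \eqref{e-GG},
\eqref{e-GD} and \eqref{e-DD}, with polynomials in $\Q(x)[w]$ of degree at most $3$. By
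\eqref{e-P} these are holomorphic on the respective domains and homogeneous of degree zero.

In \eqref{e-DD} the prisms lie in finitely many planes. The left side of \eqref{e-GD} is
$\Gamma_{a,b}(w+\lambda(x),x)/\Gamma_{a,b}(w,x)$ with $\lambda=\mu\circ g^{-1}$. After common
factors are cancelled, it involves only prisms on which $|\delta(a)|\leq|\lambda(a)|$ or
$|\delta(b)|\leq|\lambda(b)|$ at each point. So $P_a$ and $P_{a,b}$ have degree at most $2$.

Finally, the three components of $D(\Gamma,\Delta)$ are
\[
\frac{\Gamma_{a,b}\Gamma_{b,c}}{\Gamma_{a,c}},\qquad
\frac{\Gamma_{a,b}(y)\,\Delta_a(\hat g;y)}
{\Gamma_{g^{-1}a,g^{-1}b}(\hat g^{-1}y)\,\Delta_b(\hat g;y)},\qquad
\frac{\Delta_a(\hat g;y)\,\Delta_{g^{-1}a}(\hat h;\hat g^{-1}y)}{\Delta_a(\hat g\hat h;y)}.
\]
By \eqref{e-GG}--\eqref{e-DD} they are the components of $\phi$, which are holomorphic and
nowhere zero. As $D^2$ is trivial and $\mathcal O^\times$ embeds in $\mathcal M^\times$, $\phi$
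is a cocycle.
\end{proof}

Keeping track of the jumps also yields the closed formula of \cite{FHRZ} for the cubic
polynomial. Since we may take $P_{b,a,c}=-P_{a,b,c}$, it is enough to consider
$\det(a,b,c)\geq0$.

\begin{thm}\label{t-explicit}
If $\det(a,b,c)=0$, then \eqref{e-GG} holds with $P_{a,b,c}=0$. If $\det(a,b,c)>0$, it holds
with
\[
P_{a,b,c}(w,x)=\sum_{\delta\in\Pi}B_{3,3}\bigl(w+\delta(x),\alpha(x),\beta(x),\gamma(x)\bigr),
\]
where $\alpha=\gamma_{b,c}$, $\beta=\gamma_{c,a}$, $\gamma=\gamma_{a,b}$, and $\Pi$ is the set
of $\delta\in\Lambda^\vee$ with $0\leq\delta(a)<\alpha(a)$, $0\leq\delta(b)<\beta(b)$ and
$0\leq\delta(c)<\gamma(c)$.
\end{thm}

\begin{proof}
Fix $x\in U_a^+\cap U_b^+\cap U_c^+$. We use the notation of the proof of
Theorem~\ref{t-cancel} for $\Phi=\Gamma_{a,b}\Gamma_{b,c}\Gamma_{c,a}$. By \eqref{e-cone},
\begin{equation}\label{e-side}
\im(\delta(x)/\gamma_j(x))<0\qquad\text{for }\delta\in S_j.
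\end{equation}

If $a,b,c$ are dependent, all the directions agree up to sign. By \eqref{e-side}, two prisms
containing the same $\delta$ have the same direction. Hence the factors of $\Phi$ attached to
$\delta$ are equal. Their exponents add up to zero, so $\Phi=1$.

Let $\det(a,b,c)>0$. Then $(\gamma,\alpha)$, $(\beta,\gamma)$, $(\alpha,\beta)$ are oriented
bases of $H(b)$, $H(a)$, $H(c)$. So the complex numbers $\alpha(x),\gamma(x),\beta(x)$ follow
one another counterclockwise, each of the three angles being less than $\pi$, and the negative
of each lies between the other two. The following table therefore lists the six prisms of
$\Phi$ in the counterclockwise order of their directions, with $j$ read modulo $6$.
\[
\begin{array}{c|cccccc}
j&1&2&3&4&5&6\\ \hline
S_j&C(b,c)&C(a,c)&C(a,b)&C(c,b)&C(c,a)&C(b,a)\\
\gamma_j&\alpha&-\beta&\gamma&-\alpha&\beta&-\gamma\\
\epsilon_j&1&-1&1&-1&1&-1\\
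O_j&{+}{+}{-}&{+}{-}{-}&{+}{-}{+}&{-}{-}{+}&{-}{+}{+}&{-}{+}{-}
\end{array}
\]
The last row describes the octant $O_j=S_j\cap S_{j+1}$ by the signs of
$\delta(a),\delta(b),\delta(c)$, where $+$ means $>0$ and $-$ means $\leq0$. The product of the
three signs is $(-1)^j$, and $S_j$ is the disjoint union of $O_{j-1}$ and $O_j$.

Let $\Sigma_j\subset\C$ be the convex sector from $-i\gamma_j\R_{\geq0}$ to
$-i\gamma_{j+1}\R_{\geq0}$. These six sectors tile the plane. Put $p_j(u)=u^3/6$ for
$u\in\Sigma_j$ and $p_j(u)=0$ otherwise. A point $\delta\in O_j$ contributes exactly two rays,
the sides of $\delta+\Sigma_j$. By \eqref{e-jump} with $k=3$, it contributes the jump
$(-1)^j(w-\delta)^3/6$ to $F$ when $w$ enters this sector through either side. By
\eqref{e-side}, $\delta(x)$ makes an acute angle with both sides of $\Sigma_j$, so every point
of $\delta+\Sigma_j$ has modulus at least $|\delta(x)|$. In view of \eqref{e-est}, the sum in
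\[
\widetilde Q(w)=F(w)-\sum_{j=1}^6(-1)^j\sum_{\delta\in O_j}p_j(w-\delta)
\]
is locally finite. This function is a polynomial on each chamber and has no jumps, so it is a
single polynomial. As $\widetilde Q'''-F'''$ is an integer on each chamber,
$\Phi=\ee(\widetilde Q''')$.

Now apply $\nabla=(T_\alpha-1)(T_\beta-1)(T_\gamma-1)$. In a sum
$\sum_\delta f(\delta)p_j(w-\delta)$, the operator $T_\alpha-1$ replaces $f(\delta)$ by
$f(\delta+\alpha)-f(\delta)$. Translation by $\alpha$ fixes $\chi_b$ and $\chi_c$, while
$\chi_a(\delta+\alpha)-\chi_a(\delta)$ is the indicator function of
$0\leq-\delta(a)<\alpha(a)$. The same holds cyclically for $\beta$ and $\gamma$. The function
$1_{O_j}$ is a product of three factors, $\chi$ for each sign $+$ and $1-\chi$ for each sign
$-$. So $\nabla$ turns it into $(-1)^j1_{-\Pi}$. Since $\nabla F=0$, for generic $w$ we get
\[
\nabla\widetilde Q(w)=-\sum_{\delta\in\Pi}\sum_{j=1}^6p_j(w+\delta)
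=-\sum_{\delta\in\Pi}\frac{(w+\delta)^3}{6}.
\]
This is \eqref{e-diff} with $m=-1_\Pi$. As before it gives
$\widetilde Q'''=-\frac16\sum_{\delta\in\Pi}B_{3,3}(w+\delta,\alpha,\beta,\gamma)$.
\end{proof}

The classical transformation laws are now consequences. For $(a,b,c)=(e_1,e_2,e_3)$ we have
$\Pi=\{0\}$, and Theorem~\ref{t-explicit} is the modular three-term relation of \cite{FV}.
Dividing that relation at $w+x_3$ by the same relation at $w$ gives the modular transformation
of $\theta_0$. The further results of \cite{F}, on the hermitian structure, pseudodivisors and
the Dixmier--Douady class, concern the gerbe defined by the same cocycle $\phi$; they are not
reproved here.

\begin{thebibliography}{99}

\bibitem{F} G. Felder (joint work with A. Henriques, C. A. Rossi and C. Zhu),
\emph{Elliptic gamma functions, triptic curves and $\SL_3(\Z)$}, Oberwolfach report, arXiv,
April 2006.

\bibitem{FHRZ} G. Felder, A. Henriques, C. A. Rossi and C. Zhu,
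\emph{A gerbe for the elliptic gamma function}, Duke Math. J. \textbf{141} (2008), 1--74;
arXiv:math/0601337.

\bibitem{FV} G. Felder and A. Varchenko,
\emph{The elliptic gamma function and $\SL(3,\Z)\ltimes\Z^3$}, Adv. Math. \textbf{156} (2000),
44--76; arXiv:math/9907061.

\bibitem{FR} E. Friedman and S. Ruijsenaars,
\emph{Shintani--Barnes zeta and gamma functions}, Adv. Math. \textbf{187} (2004), 362--395.

\bibitem{LL} Y. Lei and T. Li,
\emph{Mellin space reflections, modularity of elliptic Gamma functions and beyond},
arXiv:2608.24083.

\bibitem{M} P. L. L. Morain,
\emph{Geometric families of multiple elliptic Gamma functions and arithmetic applications, I,
II}, arXiv:2510.16515, arXiv:2602.06561.

\bibitem{N} A. Narukawa,
\emph{The modular properties and the integral representations of the multiple elliptic gamma
functions}, Adv. Math. \textbf{189} (2004), 247--267; arXiv:math/0306164.

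\bibitem{PZ} V. Pa\c{s}ol and W. Zudilin,
\emph{A study of elliptic gamma function and allies}, arXiv:1801.00210.

\bibitem{R} S. N. M. Ruijsenaars,
\emph{First order analytic difference equations and integrable quantum systems},
J. Math. Phys. \textbf{38} (1997), 1069--1146.

\bibitem{W} A. Weil,
\emph{Elliptic functions according to Eisenstein and Kronecker}, Springer, 1976.

\end{thebibliography}

\end{document}
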